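\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Biholomorphic mappings between convex domains\\ with low boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small Abstract. Every biholomorphism between bounded convex domains with Dini-smooth boundaries extends to a homeomorphism of the closures. For $C^{1,1}$ boundaries the extension is H\"older continuous with every exponent below $1$. The boundaries may contain complex discs. For general convex domains continuous extension fails.}

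\medskip

MSC: 32H40, 32A25, 32F45.

Key words: convex domain, biholomorphic mapping, boundary regularity, Bergman kernel.

\section{Introduction}

This paper deals with the boundary extension of a biholomorphic mapping between two convex domains whose boundaries have little smoothness and satisfy no nondegeneracy condition. The main result is the following.

\begin{thm}\label{Main}
Let $f:\Omega\to\Omega'$ be a biholomorphic mapping between bounded convex domains in $\C^n$.
\begin{itemize}
\item[(i)] If both boundaries are Dini-smooth, then $f$ extends to a homeomorphism $\overline\Omega\to\overline{\Omega'}$.
\item[(ii)] If both boundaries are of class $C^{1,\alpha}$, $0<\alpha\le1$, then $f\in C^{\alpha/(1+\alpha)}(\overline\Omega)$.
\item[(iii)] If both boundaries are of class $C^{1,1}$, for instance of class $C^2$, then $f\in C^\gamma(\overline\Omega)$ for every $\gamma<1$.
\end{itemize}
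\end{thm}

For strictly pseudoconvex domains the subject begins with the H\"older $1/2$ estimate of G.~Henkin \cite{He} and S.~Pinchuk \cite{Pi} and the smooth extension theorem of Ch.~Fefferman \cite{Fe}. Boundaries of class $C^s$, $s>2$, were treated by S.~Pinchuk and S.~Khasanov \cite{PK} and by Y.~Khurumov \cite{Kh}. A.~Sukhov \cite{Su1,Su2} reached every exponent below $1$ for proper mappings and $C^2$ boundaries. His proof relies on the fact that the holomorphic tangent bundle of the boundary is totally real, which is false where the Levi form degenerates. Part (iii) gives his conclusion for biholomorphisms of convex domains, with an arbitrarily degenerate Levi form.

Two kinds of results were available for weakly convex domains. When the boundaries are of class $C^\infty$, the Sobolev estimates of H.~Boas and E.~Straube \cite{BS} and the method of S.~Bell and E.~Ligocka \cite{BL} give a smooth extension. For boundaries of low regularity, continuous extension has been deduced from the geometry of the Kobayashi metric; see P.~Mercer \cite{Me}, G.~Bharali and A.~Zimmer \cite{BZ}, F.~Bracci, H.~Gaussier and A.~Zimmer \cite{BGZ}, and A.~D.~Sarkar \cite{Sa}. The closest results are those of Zimmer \cite{Zi} for $C^{1,\alpha}$ convex domains and of A.~Maitra \cite{Ma} for Dini-smooth ones, in which the target is $\C$-strictly convex. The hypotheses of all these theorems of the second kind exclude complex discs from the boundary of the target. Along such a disc the Kobayashi metric stays bounded, so it does not prevent $f$ from oscillating. I know of no earlier proof of continuous extension for general convex domains with $C^2$ boundaries.

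Our approach is to pull back the normal vector of $\Omega'$ to a holomorphic vector field $X$ on $\Omega$. The transformation rule for the Bergman kernel shows that a certain linear expression in $X$ is almost real. An approximate Schwarz reflection on complex normal lines then shows that $X$ is almost constant along these lines. This gives (i) and (ii). Part (iii) needs a second reflection and a study of flows in complex time. Several ingredients have classical sources: the affine point of view comes from S.~Frankel \cite{Fr}, transversal holomorphic fields play a central role in the work of D.~Barrett \cite{Ba} and in \cite{BS}, and the exponential weight in Section \ref{Improve} is modelled on that of J.~Kohn \cite{Ko}.

In the last section we show that (i) fails for general convex domains, and that no fixed exponent above $1$ is possible in (iii).

\section{Preliminaries}

We write $D_v$ for the real derivative along $v\in\C^n$ and put $\partial\Phi\cdot v=\sum_j v_j\,\partial\Phi/\partial z_j$. The Hermitian product is $\langle\cdot,\cdot\rangle$. The letter $C$ denotes positive constants which may vary, and a subscript indicates dependence on an additional parameter. Objects attached to $\Omega'$ carry a prime.

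\subsection{Convex domains and the Kobayashi-Royden metric}

Let $\Omega$ be a bounded convex domain and let $\delta(z)$ be the distance from $z\in\Omega$ to $b\Omega$. The function $\delta$ is concave. We use a real and a complex norm at $z$:
\[
[v]_z=\frac1{\sup\{t>0: z\pm tv\in\Omega\}},\qquad \|v\|_z=\max_\theta\,[e^{i\theta}v]_z .
\]
Thus $|v|/{\rm diam}\,\Omega\le\|v\|_z\le|v|/\delta(z)$. For $c\le1$ put $Q(z,c)=\{z+v:\|v\|_z<c\}\subset\Omega$. The \emph{length} of a path $z(s)$ is $\int\|\dot z\|_z\,ds$.

If $z=(1-s)a+sx$ with $a\in\overline\Omega$, $x\in\Omega$ and $0<s\le1$, then by convexity
\begin{equation}\label{conv}
[v]_z\le s^{-1}[v]_x,\qquad \|v\|_z\le s^{-1}\|v\|_x,\qquad \delta(z)\ge s\,\delta(x).
\end{equation}
For $x\in Q(z,c)$ with $c<1$, we can apply this with the points $a=z\pm(x-z)/c$. We get
\[
(1+c)^{-1}[v]_z\le[v]_x\le(1-c)^{-1}[v]_z,
\]
and the same holds for $\|v\|$ and for $1/\delta$. Hence these three quantities change by a factor at most $2$ on $Q(z,1/2)$, and by a factor at most $e^L$ along a path of length $L$.

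The Carath\'eodory and Kobayashi-Royden metrics of $\Omega$ both lie between $\frac12\|v\|_z$ and $\|v\|_z$; see \cite{Gr,Fr}. Therefore a biholomorphism between bounded convex domains satisfies
\begin{equation}\label{kob}
\tfrac12\|v\|_z\le\|df(z)v\|_{f(z)}\le2\|v\|_z .
\end{equation}

\subsection{Classes of boundaries}

Let $\omega\not\equiv0$ be a continuous concave nondecreasing function on $[0,\infty[$ with $\omega(0)=0$. Suppose that $b\Omega$ is of class $C^1$ and that its inner unit normal satisfies $|\nu(p)-\nu(q)|\le C\omega(|p-q|)$. The boundary is \emph{Dini-smooth} if $\omega$ can be chosen with $\int_0^1\omega(s)\,ds/s<\infty$. It is of class $C^{1,\alpha}$ if one can take $\omega(s)=s^\alpha$. We use the same $\omega$ for both domains and set
\[
\e(t)=\inf_{s>0}\big(\omega(s)+t/s\big),\qquad t>0 .
\]
This function is nondecreasing, and $c\sqrt t\le\e(t)\le\omega(\sqrt t)+\sqrt t$ for $t\le1$, with some $c>0$. Replacing $s$ by $\sqrt R\,s$ gives
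\begin{equation}\label{eps}
\e(Rt)\le\sqrt R\,\e(t),\qquad R\ge1 .
\end{equation}
In the Dini-smooth case $\int_0^1\e(t)\,dt/t<\infty$. In the $C^{1,\alpha}$ case $\e(t)=Ct^{\alpha/(1+\alpha)}$.

\begin{lemma}\label{geom}
(a) Let $p\in b\Omega$ be a point nearest to $z\in\Omega$, and let $T$ be a unit vector with $\Re\langle T,\nu(p)\rangle=0$. Then $[T]_z\le C\e(\delta(z))/\delta(z)$. If $\langle T,\nu(p)\rangle=0$, the same bound holds for $\|T\|_z$.

(b) For every $R$ there is $d_R>0$ with the following property. If $p\in b\Omega$, $0<d\le d_R$, $\Re\zeta\ge1/2$ and $|\zeta|\le4R$, then $p+d\zeta\nu(p)\in\Omega$ and
\[
\tfrac12 d\Re\zeta\le\delta\big(p+d\zeta\nu(p)\big)\le d\Re\zeta .
\]
\end{lemma}

\proof Write the boundary as a graph over its tangent plane at $p$. There are $r_0$ and $C_0$, independent of $p$, such that
\begin{equation}\label{graph}
p+x+y\nu(p)\in\Omega\quad\mbox{if}\quad \Re\langle x,\nu(p)\rangle=0,\ \ |x|\le r_0,\ \ C_0\int_0^{|x|}\omega<y\le r_0 .
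\end{equation}
In (a) we may assume that $\delta=\delta(z)$ is small. Choose $s$ with $\omega(s)+\delta/s\le2\e(\delta)$ and put $t=c\delta/\e(\delta)$, where $c$ is a small constant. Then $t\le s$, so $C_0t\omega(t)\le2cC_0\delta<\delta$. Hence $z\pm tT\in\Omega$.

The lower bound in (b) follows from (\ref{graph}), because $\int_0^{CRd}\omega=o(d)$. The upper bound holds because $\Omega$ lies on one side of the tangent plane. \qed

The next lemma is the usual consequence of the Hopf lemma.

\begin{lemma}\label{hopf}
If $f:\Omega\to\Omega'$ is a biholomorphism between bounded convex domains with Dini-smooth boundaries, then $C^{-1}\delta(z)\le\delta'(f(z))\le C\delta(z)$.
\end{lemma}

\proof By (\ref{graph}) there is a Dini-smooth Jordan domain $\Delta\subset\C$ with $p+\Delta\nu(p)\subset\Omega$ for all $p$, such that $0\in b\Delta$ and the inner normal at $0$ is $1$. The function $\delta'(f(p+\zeta\nu(p)))$ is positive and superharmonic on $\Delta$. On a fixed closed disc in $\Delta$ it is bounded below uniformly in $p$. The Riemann map of $\Delta$ is a $C^1$ diffeomorphism of the closures \cite[Theorem 3.5]{Po}. Comparison with the harmonic measure of the disc therefore gives $\delta'(f(p+y\nu(p)))\ge cy$ for small $y>0$. This is the first inequality. The second is the first one for $f^{-1}$. \qed

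\subsection{The Bergman kernel}

Let $K(x,y)$ be the Bergman kernel of $\Omega$ and put $\Phi(z)=\log K(z,z)$. The Bergman metric dominates the Carath\'eodory metric (see \cite{JP}), so
\begin{equation}\label{levi}
\sum_{j,k}\Phi_{z_j\bar z_k}(z)\,v_j\bar v_k\ge\tfrac14\|v\|_z^2 .
\end{equation}
The point of the following estimate is that one of the vectors is measured in the smaller, real norm.

\begin{prop}\label{berg}
For a bounded convex domain and $k=1,2,3$,
\[
|D_{v_1}\cdots D_{v_k}\Phi(z)|\le C\,[v_1]_z\,\|v_2\|_z\cdots\|v_k\|_z ,
\]
where $C$ depends only on $n$.
\end{prop}

\proof For $a\in\overline\Omega$ and $0<t<1$, the map $\phi_t(x)=x+t(a-x)$ sends $\Omega$ into itself. So $h\mapsto(1-t)^nh\circ\phi_t$ is a contraction of the Bergman space. Applying its adjoint to linear combinations of reproducing kernels, we see that
\begin{equation}\label{psd}
K(x,y)-(1-t)^{2n}K(\phi_t(x),\phi_t(y))
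\end{equation}
is a positive semidefinite kernel. The case $t=1/2$, $x=y=z$ shows that $K(x,x)\le4^nK(z,z)$ for $x\in Q(z,1/2)$. Hence $|K|\le4^nK(z,z)$ on $Q(z,1/2)^2$.

Divide (\ref{psd}) by $t$ and let $t\to0$. We find that
\[
K_a(x,y)=2nK(x,y)-D_{(a-x,\,a-y)}K(x,y)
\]
is positive semidefinite for every $a\in\overline\Omega$. It depends affinely on $a$. Since $K$ is holomorphic in $(x,\bar y)$, the Cauchy estimates give $|K_z|\le CK(z,z)$ on $Q(z,1/4)^2$.

Take $a_\pm=z\pm v_1/[v_1]_z$. Then $K_{a_+}+K_{a_-}=2K_z$, so $0\le K_{a_+}(x,x)\le2K_z(x,x)$. By the Cauchy-Schwarz inequality, $|K_{a_+}|\le CK(z,z)$ on $Q(z,1/4)^2$. On this set we conclude that
\[
|D_{(v_1,v_1)}K|=[v_1]_z\,|K_z-K_{a_+}|\le C[v_1]_zK(z,z).
\]
Finally, $D_{v_1}\Phi$ is the restriction of $D_{(v_1,v_1)}K/K$ to the diagonal. The Cauchy estimates for the numerator and the denominator at $(z,z)$ complete the proof. \qed

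\subsection{Approximate reflection}

For $R\ge4$ put $S_R=\{\zeta\in\C: 0\le\Re\zeta\le R,\ |\Im\zeta|\le R\}$.

\begin{lemma}\label{refl}
Let $H$ be holomorphic near $S_R$, with $|\Im H(iu)|\le\eta$ for $|u|\le R$. Suppose that $|H'(\zeta)|\le k(\Re\zeta)$ on $S_R$. Then for $1/2\le\zeta_0\le1$,
\[
|H'(\zeta_0)|\le C\Big(\eta+k(R)+\frac1R\int_0^Rk(x)\,dx\Big),
\]
with an absolute constant $C$.
\end{lemma}

\proof Joining two points by way of the right side of $S_R$, we get $\osc H\le2\int_0^Rk+2Rk(R)$. Subtract the real constant $\Re H(0)$, so that $|H|\le\eta+\osc H$. We have
\[
2\pi iH'(\zeta_0)=\int_{bS_R}\frac{H\,d\zeta}{(\zeta-\zeta_0)^2},\qquad 0=\int_{bS_R}\frac{H\,d\zeta}{(\zeta+\zeta_0)^2}.
\]
Add the conjugate of the second identity to the first. On the imaginary axis the integrands combine to $(H-\overline H)(\zeta-\zeta_0)^{-2}d\zeta$, which contributes at most $C\eta$. The other three sides contribute at most $C(\eta+\osc H)/R$. \qed

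\section{Proof of the main result}

From now on both boundaries are Dini-smooth. We put $g=f^{-1}$ and $A(z)=(df(z))^{-1}$. This is a holomorphic matrix function on $\Omega$.

\subsection{General construction}

The quantity to be estimated is
\[
E(z)=\delta(z)^2\max_{|a|=|a'|=1}\|D_aA(z)\,a'\|_z .
\]
By (\ref{kob}), the image of a segment from $z$ to $x\in Q(z,1/2)$ has bounded length. Hence $\|A(x)a'\|_z\le C\|a'\|_{f(z)}$ for such $x$. The Cauchy estimates give
\begin{equation}\label{cauchy}
\|D_aA(z)a'\|_z\le C\|a\|_z\|a'\|_{f(z)} .
\end{equation}
Together with Lemma \ref{hopf}, this shows that $E$ is bounded.

For a holomorphic vector field $X$ write $\Div X=\sum\partial X_j/\partial z_j$. Let $a'$ be a constant vector and $X=Aa'$. With $J=\det df$ we have $\Phi=\Phi'\circ f+\log|J|^2$. We also have $\Div(JX)=0$, because the constant field $a'$ preserves the form $dw_1\wedge\dots\wedge dw_n$. Hence
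\begin{equation}\label{moment}
\partial\Phi\cdot X+\Div X=(\partial\Phi'\cdot a')\circ f,\qquad
\Im(\partial\Phi\cdot X+\Div X)=-\tfrac12(D_{ia'}\Phi')\circ f .
\end{equation}
If $a'$ is the normal to $b\Omega'$, then $ia'$ is tangent, and Proposition \ref{berg} makes the last expression small. This leads to the key estimate.

\begin{prop}\label{key}
Let $R\ge4$ and let $z_1\in\Omega$ satisfy $\delta(z_1)=2d$ with $d\le d_R$. Put $E^*=\sup\{E(z):\delta(z)\le2Rd\}$. Then
\[
E(z_1)\le C\,\frac{\log R}{R}\,E^*+C_R\,\e(d),
\]
where $C$ does not depend on $R$.
\end{prop}

\proof Let $\nu$ be the normal at a point $p\in b\Omega$ nearest to $z_1$. Let $\nu'$ be the normal at a point of $b\Omega'$ nearest to $f(z_1)$. Set
\[
T=i\nu,\qquad T'=i\nu',\qquad X=A\nu',\qquad Y=D_\nu X .
\]
If $a$ and $a'$ are unit vectors with $\langle a,\nu\rangle=0$ or $\langle a',\nu'\rangle=0$, then (\ref{cauchy}) and Lemmas \ref{geom}(a) and \ref{hopf} give $d^2\|D_aA(z_1)a'\|_{z_1}\le C\e(d)$. By bilinearity it remains to estimate $d^2\|Y(z_1)\|_{z_1}$.

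\emph{Step 1: comparison of norms.} Put $z_\zeta=p+d(1+\zeta)\nu$. For $\zeta=1$ this is the given point $z_1$, and $\delta(z_0)=d$. Let $\zeta\in S_R$ and $\kappa=1/(2+2\Re\zeta)$. By Lemma \ref{geom}(b), the points $z_\zeta$, $z_{2\zeta}$ and $z_{-\kappa\zeta}$ lie in $\Omega$, and $\delta(z_\zeta)$ lies between $\frac12d(1+\Re\zeta)$ and $d(1+\Re\zeta)$. Moreover,
\[
z_\zeta=\tfrac12(z_0+z_{2\zeta}),\qquad z_0=\frac{\kappa z_\zeta+z_{-\kappa\zeta}}{1+\kappa}.
\]
So (\ref{conv}) gives
\begin{equation}\label{compare}
\tfrac12\|v\|_{z_\zeta}\le\|v\|_{z_0}\le3(1+\Re\zeta)\|v\|_{z_\zeta},
\end{equation}
and the same inequalities hold for $[v]$. In particular, $z+d\zeta\nu\in Q(z_\zeta,1/2)$ whenever $z\in Q(z_0,1/4)$.

\emph{Step 2: an auxiliary function.} For $z\in Q(z_0,1/4)$ define
\[
B(z,\zeta)=\partial\Phi(z)\cdot X(z+d\zeta\nu)+(\Div X)(z+d\zeta\nu).
\]
Note that $\partial\Phi$ is evaluated at $z$ and not at the translated point, so $B$ is holomorphic in $\zeta$. For a vector $v$ with $\|v\|_{z_0}\le1$, let $H_v(\zeta)$ be the derivative $D_v$ of $B(\cdot,\zeta)$ at $z_0$. This function is holomorphic near $S_R$, and
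\begin{equation}\label{Hprime}
H_v'(\zeta)=d\,D_v\big[\partial\Phi(z)\cdot Y(z+d\zeta\nu)+(\Div Y)(z+d\zeta\nu)\big]_{z=z_0}.
\end{equation}
By Step 1 and the definition of $E^*$, for $z\in Q(z_0,1/4)$ and $\zeta\in S_R$,
\[
\|Y(z+d\zeta\nu)\|_{z_0}\le C(1+\Re\zeta)\,\frac{E^*}{d^2(1+\Re\zeta)^2}.
\]
The Cauchy estimates and Proposition \ref{berg} now give
\begin{equation}\label{growth}
|H_v'(\zeta)|\le\frac{CE^*}{d\,(1+\Re\zeta)},\qquad\zeta\in S_R .
\end{equation}

\emph{Step 3: $H_v$ is almost real on the imaginary axis.} Let $|u|\le R$. By (\ref{moment}),
\begin{align*}
\Im B(z,iu)={}&-\tfrac12(D_{T'}\Phi')\big(f(z+duT)\big)\\
&-d\,\Im\int_0^u(\partial D_T\Phi)(z+dsT)\cdot X(z+duT)\,ds .
\end{align*}
We apply $D_v$ at $z=z_0$ and estimate the two terms.

The broken line from $z_1$ through $z_0$ to $z_{iu}$ has length at most $CR$. By (\ref{kob}), so has its image. Lemmas \ref{geom}(a) and \ref{hopf} then give
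\[
[T']_{f(z_{iu})}\le e^{CR}[T']_{f(z_1)}\le C_R\,\e(d)/d,\qquad \|\nu'\|_{f(z_{iu})}\le C/d .
\]
Also $\|df(z_{iu})v\|_{f(z_{iu})}\le C$, by (\ref{kob}) and (\ref{compare}). By Proposition \ref{berg}, the first term contributes at most $C_R\e(d)/d$.

At all the points $z_{is}$, $|s|\le R$, the norms are comparable to those at $z_0$, and $[T]_{z_{is}}\le C\e(d)/d$. By (\ref{kob}) and (\ref{cauchy}), the vectors $X(z_{iu})$ and $D_vX(z_{iu})$ have norm at most $C/d$. By Proposition \ref{berg}, the derivative of the integrand is at most $C\e(d)/d^2$. So the second term contributes at most $CR\,\e(d)/d$. Altogether,
\begin{equation}\label{real}
|\Im H_v(iu)|\le C_R\,\e(d)/d .
\end{equation}

\emph{Step 4: conclusion.} Lemma \ref{refl}, with (\ref{growth}) and (\ref{real}), yields
\[
d\,|H_v'(1)|\le C\frac{\log R}RE^*+C_R\e(d).
\]
The same holds with $iv$ in place of $v$. The operator $\frac12(D_v+iD_{iv})$ annihilates holomorphic functions, so (\ref{Hprime}) gives
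\[
\tfrac12\big(H_v'(1)+iH_{iv}'(1)\big)=d\sum_{j,k}\Phi_{z_j\bar z_k}(z_0)\,Y_j(z_1)\,\bar v_k .
\]
If $Y(z_1)\ne0$, take $v=Y(z_1)/\|Y(z_1)\|_{z_0}$. By (\ref{levi}) and (\ref{compare}), the right side is then at least $d\|Y(z_1)\|_{z_1}/8$. This proves the proposition. \qed

\subsection{Continuous extension}

Parts (i) and (ii) of Theorem \ref{Main} are contained in the following statement.

\begin{thm}\label{modulus}
One has $E(z)\le C\e(\delta(z))$ and $|df(z)|\le C\e(\delta(z))/\delta(z)$. Consequently
\[
|f(z)-f(x)|\le C\int_0^{|z-x|}\frac{\e(t)}t\,dt,\qquad z,x\in\Omega .
\]
The same estimates hold for $f^{-1}$.
\end{thm}

\proof For $\sigma>0$, the number $M_\sigma=\sup_\Omega E/(\e(\delta)+\sigma)$ is finite, since $E$ is bounded. In Proposition \ref{key} we have $E^*\le\sqrt R\,M_\sigma(\e(2d)+\sigma)$, by (\ref{eps}). Where $\delta>2d_R$, the quotient $E/\e(\delta)$ is at most $C_R$. Hence
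\[
M_\sigma\le C\frac{\log R}{\sqrt R}\,M_\sigma+C_R .
\]
Fix $R$ large and let $\sigma\to0$. We obtain $E\le C\e(\delta)$. In the Euclidean norm this gives $|dA|\le C\e(\delta)/\delta^2$.

Fix $o\in\Omega$. By concavity, $\delta(z+s(o-z))\ge c(\delta(z)+s)$ for $0\le s\le1$. The function $\e(t)/t^2$ is decreasing by (\ref{eps}). Integrating along the segment and using (\ref{eps}) again, we get
\[
|A(z)|\le C+C\frac{\e(\delta(z))}{\sqrt{\delta(z)}}\int_0^1\frac{ds}{(\delta(z)+s)^{3/2}}\le C\frac{\e(\delta(z))}{\delta(z)} .
\]
Since $A=dg\circ f$, Lemma \ref{hopf} gives $|dg|\le C\e(\delta')/\delta'$. Interchanging the two domains gives the bound for $df$.

The last estimate is the Hardy-Littlewood argument. Let $h=|z-x|\le1$. Join $z$ to $z+h(o-z)$, then to $x+h(o-x)$, and then to $x$. The outer segments contribute at most $C\int_0^h\e(t)\,dt/t$. The middle one contributes at most $C\e(h)$, and $\e(h)\le\int_0^h\e(t)\,dt/t$. \qed

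\subsection{Improving the exponent}\label{Improve}

Now let the boundaries be of class $C^{1,1}$ and fix $1/2<\gamma<1$. Theorem \ref{modulus} gives
\begin{equation}\label{start}
|A|+|df|\le C\delta^{-1/2},\qquad \|D_aA(z)a'\|_z\le C\delta(z)^{-3/2}|a||a'| ,
\end{equation}
and $f$ is a homeomorphism of the closures.

The signed distance to the boundary is of class $C^{1,1}$ near $b\Omega$. Its gradient $\nu(z)$ is Lipschitz in a collar $\{0\le\delta\le r_0\}$ and is constant along normal segments. Put $\ell_z(v)=\langle v,\nu(z)\rangle$. Then $D_v\delta=\Re\ell_z(v)$. Since $\Omega$ lies in a tangent half-space, $|\ell_z(v)|\le\delta(z)\|v\|_z$. So (\ref{start}) implies
\begin{equation}\label{normal}
|\ell_z\,dA(z)|:=\max_{|a|=|a'|=1}|\ell_z(D_aA(z)a')|\le C\delta(z)^{-1/2}.
\end{equation}

\begin{lemma}\label{beta}
The covector $\beta(z)=\ell_z\circ A(z)$ extends continuously to $b\Omega$. There $\beta(p)=\mu(p)\ell'_{f(p)}$, where $\mu$ is real and bounded.
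\end{lemma}

\proof By (\ref{normal}), $\beta(p+y\nu(p))$ converges as $y\to0$, uniformly in $p$. This gives the continuous extension. The differential of $\delta\circ g$ at $f(z)$ is $\Re\beta(z)$. Thus $\delta\circ g$ is of class $C^1$ up to $b\Omega'$ and vanishes there. Its differential at $f(p)$ is therefore a real multiple of $\Re\ell'_{f(p)}$. A complex linear form is determined by its real part. \qed

We introduce a weight depending on parameters $t\ge1$ and $0<\sigma<1$:
\[
\psi(z)=|z|^2+|f(z)|^2,\qquad m(y)=y^{1/2}(y+\sigma)^{\gamma-1/2},\qquad W=e^{-t\psi}m(\delta).
\]
Note that $m(y)\ge y^\gamma$, and that
\begin{equation}\label{m}
m(xy)\le\max(x^{1/2},x^\gamma)\,m(y),\qquad x,y>0 .
\end{equation}
Put
\[
M=\sup_\Omega\frac{\delta^2|dA|}W,\qquad N=\sup_{0<\delta\le r_0}\frac{\delta\,|\ell_z\,dA|}W .
\]
Since $\sigma>0$, both numbers are finite, by (\ref{start}) and (\ref{normal}). Let $W'$ and $M'$ be the corresponding objects for $g$. By Lemma \ref{hopf}, $W'\circ f$ and $W$ are comparable, uniformly in $t$ and $\sigma$. In what follows no constant depends on $\sigma$, and any dependence on $t$ or $R$ is shown by a subscript.

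The function $\psi$ is uniformly continuous. Choose $r_t\le r_0$ so that $t\psi$ oscillates by at most $1$ on sets of diameter $r_t$. Integrating $dA$ along normal segments from depth $r_t$ and using (\ref{m}), we get $|A|\le(CM+C_t)W/\delta$ on $\Omega$. The same argument applies to $g$. So, with $P=M+M'+C_t$ for a suitable $C_t$,
\begin{equation}\label{P}
|A|+|df|\le CP\,\frac W\delta,\qquad |dA|\le P\,\frac W{\delta^2}.
\end{equation}

\begin{lemma}\label{N}
After increasing the constant $C_t$ in the definition of $P$, one has $N\le CP$.
\end{lemma}

\proof Let $R\ge4$, let $z_0$ lie in the collar, and put $d=\delta(z_0)$ and $W_0=W(z_0)$. We first assume that $d$ is small in terms of $R$ and $t$. In particular, $e^{-t\psi}$ then changes by a factor at most $e$ on the set of points used below.

Take vectors $a,a'$ of norm at most $2$ with $\ell_{z_0}(a)=\ell'_{f(z_0)}(a')=1$. Put
\[
\zeta_0=1-1/R,\qquad z(\zeta)=z_0+d(\zeta-\zeta_0)a,\qquad H(\zeta)=\ell_{z_0}\big(A(z(\zeta))a'\big).
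\]
For $\zeta\in S_R$ write $x=\Re\zeta+1/R$. The signed distance from $z(\zeta)$ to $b\Omega$ is $dx+O(R^2d^2)$. So $z(\zeta)\in\Omega$ and $dx/2\le\delta(z(\zeta))\le2dx$. Moreover $|\ell_{z(\zeta)}-\ell_{z_0}|\le CRd$. By (\ref{m}) and (\ref{P}),
\begin{equation}\label{growth2}
|H'(\zeta)|\le CNW_0\max(x^{-1/2},x^{\gamma-1})+C_RPW_0 .
\end{equation}

Now let $z=z(iu)$ with $|u|\le R$, and let $p$ be the nearest boundary point. We have three estimates:
\begin{align*}
|H(iu)-\beta(z)a'|&\le CRd\,|A(z)|\le C_RPW_0,\\
|\beta(z)-\beta(p)|&\le CNe^{-t\psi(z_0)}\int_0^{2d/R}m(y)\frac{dy}y\le CNW_0R^{-1/2},\\
|\ell'_{f(p)}(a')-1|&\le C|f(p)-f(z_0)|\le C_RPW_0 .
\end{align*}
For the last one, integrate the bound (\ref{P}) for $df$ from $p$ to $z$ and then from $z$ to $z_0$. Since $\beta(p)a'=\mu(p)\ell'_{f(p)}(a')$ with $\mu(p)$ real and bounded,
\[
|\Im H(iu)|\le CNW_0R^{-1/2}+C_RPW_0 .
\]
Lemma \ref{refl} and (\ref{growth2}) give
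\[
d\,|\ell_{z_0}(D_aA(z_0)a')|=|H'(\zeta_0)|\le C(R^{-1/2}+R^{\gamma-1})NW_0+C_RPW_0 .
\]
Every unit vector is a linear combination, with bounded coefficients, of two vectors $a$ of the type considered. The same is true of $a'$. So the last bound holds for $d\,|\ell_{z_0}dA(z_0)|$.

At the remaining points $z_0$, the quotient defining $N$ is at most $C_{R,t}$, by (\ref{normal}). Hence
\[
N\le C(R^{-1/2}+R^{\gamma-1})N+C_RP+C_{R,t}.
\]
It remains to fix $R$ large. This choice does not depend on $t$. \qed

We now pass from the normal component of $dA$ to all of $dA$. The weight produces a small factor at this step.

\begin{lemma}\label{flow}
One has $M\le Ct^{-1/3}P+C_t$.
\end{lemma}

\proof Where $\delta\ge r_0/2$, the quotient defining $M$ is at most $C_t$. Let $d=\delta(z_0)<r_0/2$ and let $a,a'$ be unit vectors. Write $Z=(z,f(z))$ and $Z_0=(z_0,f(z_0))$, and consider the holomorphic vector field
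\[
V(z)=\frac{d^2}{P\,W(z_0)}\;e^{2t\langle Z-Z_0,Z_0\rangle}\,D_aA(z)a' .
\]
We have $\psi(z)-\psi(z_0)=2\Re\langle Z-Z_0,Z_0\rangle+|Z-Z_0|^2$. By (\ref{P}) and Lemma \ref{N}, on the layer $\{d/2\le\delta\le2d\}$,
\[
|V(z)|\le Ce^{-t|z-z_0|^2},\qquad |\ell_z(V(z))|\le Cd .
\]
Solve $dz/ds=V(z)$, $z(0)=z_0$, in complex time $s$. Along each ray from $s=0$, the second inequality shows that $\delta(z(s))$ varies with speed at most $Cd$. The layer is compact. So the solution exists and stays in the layer on a disc $|s|<c$, where $c$ is independent of $t$, $\sigma$ and $z_0$.

Put $r=|z(s)-z_0|$. Along each ray, the first inequality gives $e^{tr^2}\,dr/d|s|\le C$ almost everywhere. Therefore
\[
tr^3/3\le\int_0^re^{tx^2}dx\le C .
\]
By the Cauchy estimate, $|V(z_0)|=|z'(0)|\le Ct^{-1/3}$. This means that $d^2|D_aA(z_0)a'|\le Ct^{-1/3}P\,W(z_0)$. \qed

We can now finish the proof of Theorem \ref{Main}(iii). Lemma \ref{flow} applies to $g$ as well, so
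\[
M+M'\le Ct^{-1/3}(M+M')+C_t .
\]
Fix $t$ large. Then $M+M'$ is bounded independently of $\sigma$. Letting $\sigma\to0$ in (\ref{P}), we get $|df|\le C\delta^{\gamma-1}$. The Hardy-Littlewood argument used above gives $f\in C^\gamma(\overline\Omega)$. \qed

\section{Further results}

The following examples show the limits of Theorem \ref{Main}.

\begin{thm}\label{examples}
(i) For every $n\ge3$ there is a biholomorphism between bounded convex domains in $\C^n$ which has no continuous extension to the closure.

(ii) For every $\eta>0$ there is a biholomorphism between bounded convex domains in $\C^2$ with $C^{1,1}$ boundaries which is not of class $C^{1+\eta}$ up to the boundary.
\end{thm}

Both examples are shears. Let $G$ be a bounded convex domain, let $h>0$ be a bounded concave function on $G$, and let $\varphi$ be a bounded holomorphic function on $G$. Suppose that
\begin{equation}\label{shear}
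h+\Re(e^{i\theta}\varphi)\ \mbox{ is concave for every real }\theta .
\end{equation}
Put
\[
\Omega=\{(w,z):w\in G,\ |z|<h(w)\},\qquad \Omega'=\{(w,z):w\in G,\ |z-\varphi(w)|<h(w)\}.
\]
The first domain is convex. So is the second, because it is defined by the inequalities $\Re(e^{i\theta}z)<h+\Re(e^{i\theta}\varphi)$. The map $f(w,z)=(w,z+\varphi(w))$ is a biholomorphism $\Omega\to\Omega'$.

\medskip

\noindent{\bf Proof of (i).} It suffices to treat $n=3$ and then take products with a ball. For $0\le a\le1$ put $L_a(w)=w_1-2aw_2+a^2$. Let
\[
G=\{w\in\C^2:\ |w|<2,\ \Re w_1>(\Re w_2)^2,\ 2|\Im L_a(w)|<\Re L_a(w)\mbox{ for all }a\in[0,1]\}.
\]
This is a bounded convex domain. It contains all real points with $w_1>w_2^2$ and $|w|<2$. On $G$ we have $\Re L_a>(\Re w_2-a)^2$.

For $k\ge1$ put $a_k=2^{-k}$, $s_k=8^{-k}/10$ and $\zeta_k=1+L_{a_k}/s_k$. The intervals $|x-a_k|<a_k/4$ are disjoint, so on $G$
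\[
\sum_k\frac1{\Re\zeta_k}\le1+16\sum_k\frac{s_k}{a_k^2}<3 .
\]
The series converges locally uniformly. Hence $\varphi=\sum1/\zeta_k$ is bounded and holomorphic. At real points all its terms are positive. We get $\varphi(x,0)\le1/10$ for $0<x<1$, while $\varphi(a_k^2+s_k,a_k)\ge1/2$. Thus $\varphi$ has no limit at $0\in bG$.

Each $\zeta_k$ is affine and takes values in the sector $\{\zeta=x+iy:2|y|<x\}$. On this sector, the function $q(\zeta)=(x+y)^{-1}+(x-y)^{-1}$ satisfies
\[
0<q\le\frac4x,\qquad D_v^2q\ge\frac{32|v|^2}{27x^3},\qquad\mbox{while}\qquad |D_v^2(1/\zeta)|\le\frac{2|v|^2}{x^3}.
\]
So $2q-\Re(e^{i\theta}/\zeta)$ is convex. The function $h=25-2\sum q(\zeta_k)$ is therefore concave, satisfies (\ref{shear}), and lies between $1$ and $25$. Since $f(w,0)=(w,\varphi(w))$, the map $f$ has no limit at the origin. \qed

\noindent{\bf Proof of (ii).} Choose an integer $k\ge2$ with $1/k<\eta$, and put
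\[
G=\D=\{|w|<1\},\qquad h(w)=1+(1-|w|^2)^{1/k},\qquad \varphi(w)=c(1-w)^{1+1/k}.
\]
Then $D_v^2h\le-\frac2k(1-|w|^2)^{1/k-1}|v|^2$ and $|\varphi''|\le Cc\,(1-|w|^2)^{1/k-1}$. So (\ref{shear}) holds for small $c>0$. Clearly $f\notin C^{1+\eta}(\overline\Omega)$.

Extend $\varphi$ to a $C^1$ function on $\C$. Then
\[
\rho=|w|^2-1+(|z-\varphi(w)|-1)_+^k
\]
is a $C^1$ defining function of $\Omega'$, with $d\rho\ne0$ on $b\Omega'$. Where $|z-\varphi|<1$, the boundary is a piece of the cylinder $|w|=1$. At boundary points with $|z-\varphi|>1$, the function $\rho$ is smooth. Its second derivatives are bounded there, because $(|z-\varphi|-1)^{k-1}=(1-|w|^2)^{1-1/k}$ compensates the growth of $\varphi''$. The two parts meet along a torus of class $C^1$, so the normal is Lipschitz. The case $c=0$ gives the same conclusion for $\Omega$. \qed

Three questions are not settled here. The first is whether a $C^1$ boundary suffices in Theorem \ref{Main}(i); the Dini condition was used in Lemma \ref{hopf} and for the convergence of the integral in Theorem \ref{modulus}. The second is whether the map in Theorem \ref{Main}(iii) is Lipschitz. The third concerns branched proper mappings, for which the field $X$ has poles and identity (\ref{moment}) is not available.

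\end{document}
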